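\documentclass[aps,pra,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1\vert #2\rangle}

\begin{document}

\title{Quantum Measurements, Nonlocality and the Cost of Advanced Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much classical information advanced signals must carry in order to account
exactly for measurements on an entangled pair of $d$-level systems. For a maximally entangled
pair, the least mean number of bits is $d\log_2d+O(d)$. One signal from one detector achieves
this for every state and all measurements, and an arbitrary exchange of signals saves at most
$O(d)$ bits. The previous bounds for the equivalent problem of simulating entanglement by
communication were $\Omega(d)$ and $3d\log_2d+O(d)$. We also prove that, for $d\geq4$, the
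number of possible signals can have a finite moment of order $\beta>0$ if and only if
$\beta<1/(d-2)$. Both results hold as well for the classical simulation of a noiseless
$d$-level quantum channel.
\end{abstract}

\maketitle

\section{Introduction}

Bell's inequality~\cite{Bell} has now been violated with the principal loopholes
closed~\cite{Hensen}, and with photons detected 1200 kilometers apart~\cite{Yin}. The
correlations in question are those of entangled states such as
\begin{equation}
\label{state}
\vert\Phi_d\rangle=\frac{1}{\sqrt d}\sum_{j=1}^d\vert j\rangle_A\vert j\rangle_B .
\end{equation}
They do not depend on the separation of the detectors $A$ and $B$, which may be spacelike.

One way of explaining them without superluminal propagation is to let an influence pass through
the common past of the detectors, as in the work of Costa de Beauregard~\cite{Costa} and
Cramer~\cite{Cramer}. Moffat~\cite{Moffat}, building on the absorber theory of Wheeler and
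Feynman~\cite{WF}, proposed that the influence is an electromagnetic signal. A measurement at
$A$ sends an advanced wave to a device $C$ on the past light cones of both measurements, and
$C$ passes the information to $B$ by a retarded wave. He concluded that this relay accounts for
the nonlocal correlations. His proposal gives no code for the signal and no rule by which $B$
acts on it. Two questions therefore remain:
\begin{enumerate}
\item How many bits must travel backwards in time, on average, if the quantum probabilities are
to be reproduced exactly?
\item How often must the signal be much longer than its average?
\end{enumerate}

In the following, we shall answer the first question to leading order in $d$, including the
coefficient, and find the exact exponent that governs the second. We construct an explicit
signal for Moffat's relay and then show that no other classical signal improves on it in these
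respects. The arguments do not depend on how the signal propagates, so they also apply to the
simulation of quantum systems by ordinary communication. Throughout, $\log$ denotes the
logarithm to base two.

\section{The Classical Simulation of Quantum Measurements}

The use of communication as a measure of nonlocality goes back to Maudlin~\cite{Maudlin} and to
Brassard, Cleve and Tapp~\cite{BCT}. Two tasks have been studied. In {\it entanglement
simulation}, $A$ and $B$ are each given a measurement, and must produce outcomes with the joint
distribution predicted for a fixed entangled state. In {\it classical
teleportation}~\cite{CGM}, also called the prepare-and-measure problem, $A$ is given a
description of a unit vector $\psi\in\CC^d$ and $B$ a positive operator valued measure (POVM)
$\{M_b\}$ with finitely many outcomes. Then $B$ must produce $b$ with probability
$\langle\psi\vert M_b\vert\psi\rangle$.

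A solution of the second task solves the first at the same cost whenever the system at $B$ has
dimension $d$~\cite{Massar}. Indeed, $A$ can sample her own outcome, sample a pure state from a
decomposition of the conditional state at $B$, and teleport it. It is therefore enough to prove
upper bounds for teleportation and lower bounds for the state (\ref{state}).

For $d=2$, two bits suffice~\cite{TB,RTQ}. For large $d$, Brassard, Cleve and Tapp showed that
$\Omega(d)$ bits are necessary. Massar, Bacon, Cerf and Cleve~\cite{Massar} observed that this
also holds for the mean cost, and gave a two-way protocol, without shared randomness, of mean
cost $3d\log d+O(d)$. Later lower bounds~\cite{Montina,HB} remained linear in $d$. Montina and
Wolf~\cite{MW} conjectured a lower bound of order $d\log d$ for a noiseless channel.
Havl\'{\i}\v{c}ek and Barrett~\cite{HB} showed that a one-way bound of this order would follow
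from a conjecture on antidistinguishable states, but Russo and Sikora~\cite{RS} found a
counterexample to that conjecture.

Recently, de Gois, Santos and Vieira~\cite{GSV} proved that no bounded message suffices for
$d\geq4$, although 357 bits suffice for $d=3$. Castellano, Sekatski and Brunner~\cite{CSB} then
allowed the size $L$ of the message alphabet to depend on the shared randomness. They obtained
a one-way protocol with
\begin{equation}
\E\log L\leq3d\log d+O(d),\qquad \Pr(L>t)=O(t^{-1/(2d-2)}),
\end{equation}
and showed that every one-way protocol has $\E L=\infty$ for $d\geq4$. This places the critical
order of the moments of $L$ between $1/(2d-2)$ and $1$. References~\cite{Massar,GSV,CSB} are
the closest to the present work.

\section{Wave Function Reduction and the Advanced Signal}

By a {\it scheme} we shall mean a relay that obeys three postulates:
\begin{enumerate}
\item The devices $A$, $B$ and $C$ share a random variable $\lambda$, independent of the inputs
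at $A$ and $B$. It contains all the randomness that they use.
\item The advanced signal is a sequence of bits sent to $C$. At each step, $\lambda$ and the
earlier bits determine whether the sequence stops and, if not, which detector sends next. The
new bit is a function of these data and of the sender's input. The retarded signals, by which
$C$ passes the bits on, are free of charge.
\item For all inputs, the sequence stops with probability one. Each outcome is then a function
of the local input, of $\lambda$, and of the complete sequence $m$.
\end{enumerate}
All functions are assumed measurable. For fixed $\lambda$, the complete sequences are the leaves
of a binary tree. We write $L$ for the number of leaves and $K$ for the length of $m$. A scheme
is {\it exact} if it gives the quantum probabilities for all inputs. It is {\it one-way} if only
$A$ sends, as in Moffat's proposal, and then $L$ is the alphabet size of Ref.~\cite{CSB}.
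Mathematically, a scheme is an interactive communication protocol with shared randomness.

\medskip\noindent{\bf Theorem 1.} {\it For every $d\geq2$ there is an exact one-way scheme for
classical teleportation such that, for all inputs,
\begin{equation}
\label{upper}
\E K\leq(d-1)\log d+24d .
\end{equation}
For $d\geq3$ it satisfies $\Pr(L>t)\leq(C_d/t)^{1/(d-2)}$ for all $t>0$, where $C_d$ depends
only on $d$.}

\medskip\noindent{\bf Theorem 2.} {\it Let $d\geq3$, and consider any scheme that is exact for
measurements of $\vert\Phi_d\rangle$ in orthonormal bases. For independent, uniformly random
bases,
\begin{equation}
\label{lower}
\E K\geq(d-4)\log d-5.5d .
\end{equation}
If $d\geq4$, then also $\E L^{1/(d-2)}=\infty$.}

\medskip\noindent{\bf Theorem 3.} {\it Let $d\geq2$. Suppose that a one-way scheme for classical
teleportation gives probability zero to every outcome of quantum probability zero. Then
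$\sup_\psi\E K\geq(d-1)\log d$, and $L\geq d^{d-1}$ almost surely.}

\medskip
The rest of this section proves Theorem 1. Put $p=d-1$ and $\epsilon=1/(24\sqrt d)$. We split
the POVM elements into pieces of rank one, whose labels $B$ merges at the end. We may thus take
$M_b=\vert v_b\rangle\langle v_b\vert$, with $\sum_b|v_b|^2=d$. The signal will allow $B$ to
compute nonnegative numbers $N_b$ with means $|\ip{v_b}{\psi}|^2$, which he then normalizes
without changing their means. We use dithered quantization~\cite{ZF}, random hashing~\cite{KN}
and, as in Ref.~\cite{CSB}, a resolution chosen by the shared randomness.

In the metric $(1-|\ip{\chi}{\psi}|^2)^{1/2}$ on rays, a ball of radius $r\leq1$ has invariant
probability measure $r^{2p}$. A maximal $r$-separated set therefore has at most $(2/r)^{2p}$
elements, and every ray is within $r$ of one of them. Fix such a net with
$r^2=\epsilon^2/(1+\epsilon^2)$. It has at most $(2304d+4)^p$ elements. By a fixed rule, $A$
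chooses a net point $\chi$ within $r$ of $\psi$. Up to a phase,
\begin{equation}
\label{chart}
\psi=\sqrt\kappa\,(\chi+\epsilon x),\qquad x\perp\chi,\quad|x|\leq1,\quad
1-\epsilon^2\leq\kappa\leq1 .
\end{equation}
For each net point we fix a unit representative and an isometry of $\chi^\perp$ with $\CC^p$.

Let $\Gamma$ be the cubic lattice in $\CC^p=\mathbb{R}^{2p}$ with spacing $\sqrt{2/p}$. Its
centered cell $Q$ lies in the unit ball and has volume $(2/p)^p$. A {\it random lattice of
scale} $\delta$ is $\delta U(\Gamma+\tau)$, where $U$ is a Haar random unitary and $\tau$ is
independent and uniform in $Q$. Its point nearest to $x$ is $x+\delta U\tau'$, where $\tau'$ is
again uniform in $Q$ and independent of $U$. For a unit vector $y$, the variable
$\zeta=\ip{y}{U\tau'}$ has a law that does not depend on $x$, $y$ or $\delta$. This law is
invariant under phase rotations, and
\begin{equation}
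\label{zeta}
|\zeta|\leq1,\qquad\E\zeta=0,\qquad\E|\zeta|^2=\frac{1}{3p}.
\end{equation}
Call a lattice point a {\it candidate} if its norm is at most 2. For $\delta\leq1$, the point
nearest to $x$ is a candidate, and the cells of all candidates lie in the ball of radius 3. At
scale 1 the number of candidates is consequently at most
\begin{equation}
\label{count}
\frac{(9\pi)^p}{p!}\Bigl(\frac p2\Bigr)^p\leq\Bigl(\frac{9\pi e}{2}\Bigr)^p<39^p .
\end{equation}

The variable $\lambda$ supplies a number $\delta$ with $\delta^2$ uniform in $(0,1]$. Given
$\delta$, it supplies two independent random lattices, a coarse one of scale 1 and a fine one of
scale $\delta$. It also gives each point of the fine lattice an independent, uniformly random
color from a set of
\begin{equation}
\ell=\bigl\lceil4p\,39^p\,\delta^{-2(d-2)}\bigr\rceil
\end{equation}
colors. The advanced signal consists of four items:
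\begin{enumerate}
\item The net point $\chi$.
\item A value $\hat\kappa\in\{1-\epsilon^2,1\}$ with mean $\kappa$, drawn independently of the
other random choices.
\item The coarse lattice point $x_1$ nearest to $x$.
\item The color of the fine lattice point $x_2$ nearest to $x$. The point itself is not sent.
\end{enumerate}

We now describe what $B$ does for an outcome $b$. Let $t_b=|\ip{v_b}{\chi}|^2$, and let
$v_b^\perp$ be the component of $v_b$ orthogonal to $\chi$. If $v_b^\perp=0$, he puts
$N_b=\hat\kappa t_b$. Otherwise, define
\begin{equation}
r_b=\epsilon|v_b^\perp|,\qquad y=\frac{v_b^\perp}{|v_b^\perp|},\qquad
z_0=\frac{\ip{v_b}{\chi}}{r_b},\qquad z=z_0+\ip{y}{x}.
\end{equation}
By Eq.~(\ref{chart}), the required probability is $\kappa r_b^2|z|^2$. Here $B$ knows $r_b$,
$y$ and $z_0$, and he forms an estimate $Z$ of $|z|^2$ in one of two ways.

If $|z_0|>3$, he takes
\begin{equation}
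Z=|z_0+\ip{y}{x_1}|^2-\frac1{3p}.
\end{equation}
Equation (\ref{zeta}) gives $\E Z=|z|^2$. Since $|x_1|\leq2$, we have $Z\geq0$ and
$\bigl|Z-|z_0|^2\bigr|\leq4|z_0|+4$.

If $|z_0|\leq3$, he calls a fine candidate $w$ {\it bad} when $|z_0+\ip{y}{w}|\leq5\delta$. The
cells of the bad candidates lie in the product of a disk of radius $6\delta$ in the direction
$y$ and a ball of radius 3 in $\CC^{p-1}$. This product has volume $4p\delta^2(9\pi)^p/p!$.
Dividing by the cell volume $\delta^{2p}(2/p)^p$ and using Eq.~(\ref{count}), we see that the
number $J$ of bad candidates, which $B$ knows, is at most $\ell$. He puts $W=0$ if some bad
candidate has the color that he received, and $W=(1-1/\ell)^{-J}$ otherwise. Thus
$0\leq W\leq4$.

If $x_2$ is bad, then $W=0$. If it is not, then the average of $W$ over the colors is 1. It
follows that
\begin{equation}
\label{scale}
\E W=\int_0^1\Pr\bigl(|z+\delta\zeta|>5\delta\bigr)\,d(\delta^2).
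\end{equation}
Because $|z|\leq4$, the integrand vanishes for $\delta\geq1$, and we may extend the integral to
infinity. For $z=0$ it is zero. For $z\neq0$ we rescale $\delta$ by $|z|$ and use the phase
invariance of $\zeta$. In both cases,
\begin{equation}
\E W=c|z|^2,\qquad c=\int_0^\infty\Pr\bigl(|1+\delta\zeta|>5\delta\bigr)\,d(\delta^2).
\end{equation}
The last event is certain for $\delta<1/6$ and impossible for $\delta\geq1/4$, so
$1/36\leq c\leq1/16$. Hence $Z=W/c$ has mean $|z|^2$ and lies in $[0,144]$.

With either estimate, $B$ puts $N_b=\hat\kappa r_b^2Z$. For every $b$ we now have $N_b\geq0$,
$\E N_b=|\ip{v_b}{\psi}|^2$, and
\begin{equation}
|N_b-t_b|\leq\Delta_b\equiv4\epsilon|v_b|\sqrt{t_b}+144\epsilon^2|v_b|^2+\epsilon^2t_b .
\end{equation}
Since $\sum_bt_b=1$, the Cauchy--Schwarz inequality yields
\begin{equation}
\sum_b\Delta_b\leq4\epsilon\sqrt d+144\epsilon^2d+\epsilon^2<\frac12 .
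\end{equation}
Let $u_b=\max(t_b-\Delta_b,0)$. Then $u_b\leq N_b$ and
$|1-\sum_bN_b|\leq1/2\leq\sum_bu_b$. The numbers
\begin{equation}
q_b=N_b+\Bigl(1-\sum_{b'}N_{b'}\Bigr)\frac{u_b}{\sum_{b'}u_{b'}}
\end{equation}
are therefore nonnegative and sum to one, and $B$ gives the outcome $b$ with probability $q_b$.
For fixed inputs the $u_b$ are not random, so the second term has mean zero. Thus
$\E q_b=|\ip{v_b}{\psi}|^2$, and the scheme is exact.

Multiplying the numbers of possibilities for the four items, we obtain
\begin{equation}
L\leq(2304d+4)^p\cdot2\cdot39^p\,\ell\leq C_d\,\delta^{-2(d-2)},\qquad
C_d=10p\,(2^{22}d)^p .
\end{equation}
The tail bound follows because $\delta^2$ is uniform. We can encode the signal with
$K\leq1+\log L$ bits, and $\E\log\delta^{-2}=\log e$. Hence
\begin{equation}
\E K\leq p\log d+22p+(d-2)\log e+\log(20p)\leq p\log d+24d ,
\end{equation}
which completes the proof of Theorem 1.

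\section{Orthogonal States and the Zeros of the Born Rule}

The Born probability vanishes for orthogonal states, and it does so only quadratically in the
angle. We shall show that a nonnegative product $f(\psi)g(\phi)$ which vanishes on orthogonal
pairs must, on average, vanish much faster in high dimension. De Gois, Santos and
Vieira~\cite{GSV} introduced the average below for this problem, and proved that for $d=4$ it
has zero slope as a function of $|\ip{\psi}{\phi}|^2$. We need vanishing to order $d-2$,
together with a bound that is explicit in $d$. Averages over orthogonal pairs were used earlier
in communication complexity by Klartag and Regev~\cite{KR}.

Let $n=d-2\geq1$. Let $\sigma$ be the invariant probability measure on the rays of $\CC^d$, and
let $\|\cdot\|$ be the norm of $L^2(\sigma)$. We assign to two rays the angle
$\theta\in[0,\pi/2]$ given by $\sin\theta=|\ip{\psi}{\phi}|$, so that $\theta=0$ means
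orthogonality. The unitary group is transitive on the pairs with a given angle, and we define
\begin{equation}
F_{f,g}(\theta)=\int f(U\psi)\,g(U\phi)\,dU ,
\end{equation}
where $(\psi,\phi)$ is any such pair and $dU$ is the normalized Haar measure.

\medskip\noindent{\bf Lemma.} {\it Let $f,g\in L^2(\sigma)$ be nonnegative, with
$F_{f,g}(0)=0$. Then, for $0\leq\theta<\pi/2$,
\begin{equation}
\label{key}
F_{f,g}(\theta)\leq h(\theta)^n\,\|f\|\,\|g\|,\qquad h(\theta)=\frac{2e\theta}{\cos\theta}.
\end{equation}
Moreover, $F_{f,g}(\theta)=o(\theta^n)$ as $\theta\to0$.}

\medskip
To prove this, consider first arbitrary real $f,g\in L^2(\sigma)$. Let $f_k$ and $g_k$ be their
components in the $k$th eigenspace of the Laplacian on complex projective space. The
Funk--Hecke formula for this space~\cite{Koornwinder} states that
\begin{equation}
F_{f,g}(\theta)=\sum_{k\geq0}c_k\binom{k+n}{n}^{-1}P_k^{(n,0)}(-\cos2\theta),\qquad
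c_k=\int f_kg_k\,d\sigma ,
\end{equation}
where $P_k^{(n,0)}$ is a Jacobi polynomial. We have $\sum_k|c_k|\leq\|f\|\|g\|$, and the factor
multiplying $c_k$ has modulus at most one. In particular, $F_{f,g}$ is continuous.

For a monotone weight $w$ on a finite interval, the product of $\sqrt w$ and the modulus of an
orthogonal polynomial is greatest at the end where $w$ is greatest
(Ref.~\cite{Szego}, Theorem 7.2). We apply this to $w(t)=(1-t)^n$ on $[-1,1]$ and use
$|P_k^{(n,0)}(-1)|=1$. It shows that
\begin{equation}
T_k(\theta)=\cos^n\theta\;P_k^{(n,0)}(-\cos2\theta)
\end{equation}
satisfies $|T_k|\leq1$ for all real $\theta$. Since $T_k$ is a trigonometric polynomial of
degree $2k+n$, Bernstein's inequality gives, for $0\leq j\leq n$,
\begin{equation}
|T_k^{(j)}|\leq(2k+n)^n\leq(2n)^n\Bigl(\frac{k+n}{n}\Bigr)^n\leq(2n)^n\binom{k+n}{n}.
\end{equation}
The series for $G_{f,g}(\theta)=\cos^n\theta\,F_{f,g}(\theta)$ may therefore be differentiated
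$n$ times term by term. Thus $G_{f,g}$ is of class $C^n$, and
\begin{equation}
\label{smooth}
\sup_\theta|G_{f,g}^{(j)}(\theta)|\leq(2n)^n\|f\|\|g\|,\qquad0\leq j\leq n .
\end{equation}

Now assume the hypotheses of the Lemma. Let $S$ and $T$ be the sets of Lebesgue density points
of $\{f>0\}$ and $\{g>0\}$. We claim that no $\psi\in S$ is orthogonal to any $\phi\in T$. To
see this, draw $U$ uniformly from the ball of radius $r$ about the identity. The map
$U\mapsto U\psi$ is a submersion, so the law of $U\psi$ is supported within $O(r)$ of $\psi$ and
has density $O(r^{-2(d-1)})$. Hence $f(U\psi)>0$ with probability tending to one as $r\to0$. The
same is true of $g(U\phi)$. Both are then positive on a set of positive Haar measure, and
$\psi\perp\phi$ would give $F_{f,g}(0)>0$.

Choose compact sets $S_i\subset S$ and $T_i\subset T$ that exhaust $S$ and $T$ in measure. The
restrictions of $f$ and $g$ to these sets converge to $f$ and $g$ in $L^2$. By compactness,
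$\theta$ is bounded away from zero on $S_i\times T_i$, so the function $G$ formed from the
restrictions vanishes near $\theta=0$. By bilinearity and Eq.~(\ref{smooth}), these functions
converge to $G_{f,g}$ in $C^n$. We conclude that
\begin{equation}
G_{f,g}^{(j)}(0)=0,\qquad0\leq j\leq n .
\end{equation}
Taylor's theorem now gives $G_{f,g}(\theta)=o(\theta^n)$ and
$G_{f,g}(\theta)\leq(2n\theta)^n\|f\|\|g\|/n!$. Since $n!\geq(n/e)^n$, the Lemma follows.

\section{Constraints on the Advanced Signal}

We turn to Theorem 2. Let $X=(X_1,\ldots,X_d)$ and $Y=(Y_1,\ldots,Y_d)$ be independent Haar
random orthonormal bases. Let $A$ measure the complex conjugate of $X$, and let $B$ measure
$Y$. For the state (\ref{state}),
\begin{equation}
\label{born}
\Pr(a,b\vert X,Y)=\frac1d|\ip{X_a}{Y_b}|^2 .
\end{equation}
Write $\psi=X_a$ and $\phi=Y_b$ for the rays that actually occur, and put
$s=|\ip{\psi}{\phi}|^2=\sin^2\theta$. Summing over the $d^2$ pairs of outcomes shows that
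$(\psi,\phi)$ has density $d\sin^2\theta$ with respect to $\sigma\times\sigma$. Each ray has law
$\sigma$, and $s$ has the beta density $d(d-1)s(1-s)^{d-2}$.

Put $\omega=(\lambda,m)$. By induction on the bits, the inputs that lead to $m$ for a given
$\lambda$ form a product set~\cite{KN}. Denote the Haar measures of its two factors by
$\mu_\omega$ and $\nu_\omega$, so that $\Pr(m\vert\lambda)=\mu_\omega\nu_\omega$. We discard the
sequences for which this is zero. The product structure implies that
\begin{equation}
\label{ci}
(X,a)\ \text{and}\ (Y,b)\ \text{are independent given}\ \omega .
\end{equation}
Given $\omega$, the rays $\psi$ and $\phi$ are thus independent. For any measurable set $S$ of
rays, $\Pr(\psi\in S\vert\omega)\leq\sum_j\Pr(X_j\in S)/\mu_\omega$, and similarly for $\phi$.
The two rays therefore have conditional densities
\begin{equation}
\label{dens}
f_\omega\leq d/\mu_\omega,\qquad g_\omega\leq d/\nu_\omega .
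\end{equation}

Let $F_\omega=F_{f_\omega,g_\omega}$, and let $\rho$ be the law of $\theta$ under
$\sigma\times\sigma$. Then $F_\omega$ is the conditional density of $\theta$ with respect to
$\rho$, and exactness requires
\begin{equation}
\label{average}
\E F_\omega(\theta)=d\sin^2\theta\quad\text{for almost every }\theta .
\end{equation}
Fix a sequence of positive angles $\theta_i\to0$ at which this holds. For any nonnegative
densities, $F_\omega$ is lower semicontinuous, being the increasing limit of the continuous
functions obtained by truncating them. Fatou's lemma along $\theta_i$ then gives
$F_\omega(0)=0$ almost surely.

We apply the Lemma to $\sqrt{f_\omega}$ and $\sqrt{g_\omega}$. These functions have norm one,
and they vanish wherever $f_\omega$ and $g_\omega$ do. Consequently,
\begin{equation}
\E\left[\frac{h(\theta)^{-n}}{\sqrt{f_\omega(\psi)g_\omega(\phi)}}\right]
=\E\int h(\theta)^{-n}F_{\sqrt{f_\omega},\sqrt{g_\omega}}(\theta)\,\rho(d\theta)\leq1 .
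\end{equation}
Jensen's inequality turns this into a bound on mutual information:
\begin{equation}
\label{jensen}
I(\psi:\omega)+I(\phi:\omega)=\E\log\bigl[f_\omega(\psi)g_\omega(\phi)\bigr]
\geq-n\,\E\log h(\theta)^2 .
\end{equation}
From $\theta\leq\tan\theta$ we have $h^2\leq4e^2s/(1-s)^2$. The logarithmic moments of the beta
density are
\begin{equation}
\label{beta}
-\E\ln s=\sum_{j=2}^d\frac1j>\ln d+\gamma-1,\qquad-\E\ln(1-s)=\frac1d+\frac1{d-1},
\end{equation}
where $\gamma$ is Euler's constant. Since $(3+\ln4-\gamma)\log e<5.5$, the right-hand side of
Eq.~(\ref{jensen}) is at least $n(\log d-5.5)-4\log e$.

The ray $\psi$ is a function of $X$ and $a$, and $a$ takes $d$ values. Hence
$I(\psi:\omega)\leq I(X:\omega)+\log d$, and likewise for $\phi$. Because $X$ and $Y$ are
independent, we obtain
\begin{equation}
\label{info}
I(X,Y:\omega)\geq I(X:\omega)+I(Y:\omega)\geq(d-4)\log d-5.5d .
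\end{equation}
Finally, $\lambda$ is independent of the bases, and for each $\lambda$ the complete sequences
form a prefix-free code. Therefore $I(X,Y:\omega)\leq H(m\vert\lambda)\leq\E K$, which proves
Eq.~(\ref{lower}).

For the second assertion, let $n\geq2$ and suppose that $\E L^{1/n}<\infty$. Then $L$ is finite
almost surely. The density of $\theta$ given $\lambda$ is the finite sum
\begin{equation}
\bar F_\lambda(\theta)=\sum_m\mu_\omega\nu_\omega F_\omega(\theta).
\end{equation}
Equation (\ref{dens}) gives $\|f_\omega\|^2\leq d/\mu_\omega$ and
$\|g_\omega\|^2\leq d/\nu_\omega$. By the Lemma, $\bar F_\lambda(\theta)=o(\theta^2)$ for almost
every $\lambda$, and
\begin{equation}
\bar F_\lambda\leq d\,h^n\sum_m\sqrt{\mu_\omega\nu_\omega}\leq d\,h^n\sqrt L .
\end{equation}
Given $\lambda$, the pair $(\psi,\phi)$ is one of $d^2$ pairs, each of law
$\sigma\times\sigma$. Thus $\bar F_\lambda\leq d^2$ almost everywhere, and everywhere by
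continuity. Since $2/n\leq1$, the two bounds combine to give
\begin{equation}
\bar F_\lambda(\theta)\leq d^2\min\bigl(1,h^n\sqrt L\bigr)\leq d^2h(\theta)^2L^{1/n}.
\end{equation}
The variables $\bar F_\lambda(\theta_i)/\theta_i^2$ therefore tend to zero and are dominated by
a constant multiple of $L^{1/n}$. Their means must tend to zero, whereas by
Eq.~(\ref{average}) the means tend to $d$. This contradiction completes the proof of Theorem 2.

Theorem 3 has a separate proof, which follows the route proposed in Ref.~\cite{HB} but replaces
the conjecture made there by a volume bound. A finite set $S$ of rays is {\it
antidistinguishable} if there is a POVM $\{M_\psi\}_{\psi\in S}$ with
$\langle\psi\vert M_\psi\vert\psi\rangle=0$ for all $\psi\in S$. If a nonempty $S$ is not
antidistinguishable, semidefinite duality~\cite{BJOP} provides a Hermitian matrix $R$ with
${\rm tr}\,R>0$ and $R\leq\vert\psi\rangle\langle\psi\vert$ for all $\psi\in S$.

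By subtracting a small multiple of the identity, we make these inequalities strict. Then $R$ is
negative definite on a hyperplane. Its eigenvalues are thus
$\alpha_0,-\alpha_1,\ldots,-\alpha_p$, where $p=d-1$, every $\alpha_j$ is positive, and
$\sum_{j\geq1}\alpha_j<\alpha_0$. For $\psi\in S$,
\begin{equation}
0<\det\bigl(\vert\psi\rangle\langle\psi\vert-R\bigr)
=\det(-R)\bigl(1-\langle\psi\vert R^{-1}\vert\psi\rangle\bigr).
\end{equation}
Since $\det(-R)<0$, the set $S$ lies in
$V_R=\{\psi:\langle\psi\vert R^{-1}\vert\psi\rangle>0\}$. A uniform ray can be represented by a
complex Gaussian vector, whose coordinates have independent, exponentially distributed squared
moduli. This gives
\begin{equation}
\sigma(V_R)=\prod_{j=1}^p\Bigl(1+\frac{\alpha_0}{\alpha_j}\Bigr)^{-1}\leq d^{-p},
\end{equation}
where the inequality holds because $\ln(1+1/t)$ is convex and decreasing.

The sets $V_R$ are half-spaces in the variable $\vert\psi\rangle\langle\psi\vert$, and the law
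of large numbers holds uniformly over half-spaces~\cite{VC}. For any $\eta>0$ there is therefore
a finite set $D$ of rays of which no $V_R$ contains more than a fraction $d^{-p}+\eta$. Fix one
POVM as above for each antidistinguishable subset of $D$. For almost every $\lambda$, the scheme
gives no forbidden outcome on these finitely many states and POVMs.

For such a $\lambda$, the states of $D$ that produce a given signal cannot form an
antidistinguishable set. If they did, then $B$, given that signal and the corresponding POVM,
would name one of them, and this outcome is forbidden when $A$ holds the state named. With
$\psi$ uniform in $D$, every signal thus has probability at most $d^{-p}+\eta$ given $\lambda$.
Hence $L\geq(d^{-p}+\eta)^{-1}$ and $\E K\geq H(m\vert\lambda)\geq-\log(d^{-p}+\eta)$. Letting
$\eta\to0$ along a sequence proves Theorem 3. For a qutrit the theorem requires nine messages,
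compared with the five of Refs.~\cite{HB,SK}.

\section{Measurement Dependence and Retrocausality}

Nonlocal correlations can also be attributed to a variable $\omega$ that is correlated with the
settings, the outcomes being generated locally from $\omega$ and the local setting. The cost of
such a model is $I(X,Y:\omega)$~\cite{BG}. Hall and Branciard~\cite{HallB} call the model {\it
causal} if $X$ and $Y$ are independent given $\omega$, while a {\it retrocausal} model need not
satisfy this condition. For the maximal quantum violation of the Clauser--Horne--Shimony--Holt
inequality, they found least costs of about $0.080$ and $0.046$ bits, respectively.

For uniformly random bases and the state (\ref{state}), the difference between the two costs is
unbounded. A causal model satisfies Eq.~(\ref{ci}), and if its cost is finite, then the densities
$f_\omega$ and $g_\omega$ exist. Together with exactness, this is all that was used to derive
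Eq.~(\ref{info}). Conversely, following Barrett and Gisin~\cite{BG}, we obtain a causal model of
cost at most $\E K$ by taking $\omega=(\lambda,m)$ in the scheme of Theorem 1. The least causal
cost is therefore $d\log d+O(d)$.

A retrocausal model, on the other hand, may simply take $\omega=(a,b)$. This pair is uniform when
averaged over the bases, so Eqs.~(\ref{born}) and (\ref{beta}) give
\begin{equation}
I(X,Y:\omega)=\log d+\E\log s<(1-\gamma)\log e<0.61
\end{equation}
for every $d$. This small number counts only what the source retains about the settings. If the
source has to acquire its information through classical advanced signals obeying our postulates,
then Theorem 2 shows that these signals still carry $d\log d-O(d)$ bits.

\section{Conclusions}

We have given Moffat's relay an explicit signal and an explicit response at the second detector.
Together they reproduce all measurements on any bipartite state whose second part has dimension
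$d$. The statistics are exactly the quantum ones, so the outcomes cannot be used for signaling.
There is no causal loop, since nothing that $C$ relays affects $A$.

For a maximally entangled pair and for a noiseless channel, the least mean cost is
$d\log d+O(d)$ bits, with or without interaction. For $N$ Bell pairs this is $N2^N+O(2^N)$ bits,
whereas the result of the measurement at $A$ occupies only $N$ bits. For $d\geq4$, an exact
scheme with $\E L^\beta<\infty$ exists precisely when $\beta<1/(d-2)$. A single scheme attains
both the leading term of the mean cost and this exponent.

We have not determined the term of order $d$. The constants in Eqs.~(\ref{upper}) and
(\ref{lower}) are not optimized, and these two bounds improve on the earlier ones only for
sufficiently large $d$. The factor $\log d$ is the price of exactness, for with a fixed error in
total variation it suffices to send a point of a net, which takes $O(d)$ bits. Our construction
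uses shared randomness, while the lower bounds hold with or without it. Finally, the results
concern classical signals, and do not decide whether an absorber mechanism produces advanced
fields in nature. They establish how much information any such mechanism would have to transmit.

\begin{thebibliography}{99}
\bibitem{Bell} J. S. Bell, Physics {\bf 1}, 195 (1964).
\bibitem{Hensen} B. Hensen et al., Nature {\bf 526}, 682 (2015).
\bibitem{Yin} J. Yin et al., Science {\bf 356}, 1140 (2017).
\bibitem{Costa} O. Costa de Beauregard, Nuovo Cimento B {\bf 42}, 41 (1977).
\bibitem{Cramer} J. G. Cramer, Rev. Mod. Phys. {\bf 58}, 647 (1986).
\bibitem{Moffat} J. W. Moffat, Quantum Measurements, Nonlocality and the Arrow of Time,
preprint UTPT-97-05, arXiv (October 1997).
\bibitem{WF} J. A. Wheeler and R. P. Feynman, Rev. Mod. Phys. {\bf 17}, 157 (1945).
\bibitem{Maudlin} T. Maudlin, in PSA 1992, Vol. 1, p. 404, Philosophy of Science Association,
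1992.
\bibitem{BCT} G. Brassard, R. Cleve, and A. Tapp, Phys. Rev. Lett. {\bf 83}, 1874 (1999).
\bibitem{CGM} N. J. Cerf, N. Gisin, and S. Massar, Phys. Rev. Lett. {\bf 84}, 2521 (2000).
\bibitem{Massar} S. Massar, D. Bacon, N. J. Cerf, and R. Cleve, Phys. Rev. A {\bf 63}, 052305
(2001).
\bibitem{TB} B. F. Toner and D. Bacon, Phys. Rev. Lett. {\bf 91}, 187904 (2003).
\bibitem{RTQ} M. J. Renner, A. Tavakoli, and M. T. Quintino, Phys. Rev. Lett. {\bf 130}, 120801
(2023).
\bibitem{Montina} A. Montina, Communication cost of classically simulating a quantum channel
with subsequent rank-1 projective measurement, arXiv:1110.5944.
\bibitem{HB} V. Havl\'{\i}\v{c}ek and J. Barrett, Simple communication complexity separation
from quantum state antidistinguishability, arXiv:1911.01927.
\bibitem{MW} A. Montina and S. Wolf, Lower bounds on the communication complexity of two-party
(quantum) processes, arXiv:1401.4126.
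\bibitem{RS} V. Russo and J. Sikora, Phys. Rev. A {\bf 107}, L030202 (2023).
\bibitem{GSV} C. de Gois, T. S. R. Santos, and C. Vieira, Quantum communication and Bell
nonlocality require infinite classical communication to simulate, arXiv:2609.04182.
\bibitem{CSB} R. Castellano, P. Sekatski, and N. Brunner, The cost of classically simulating
quantum communication is as high as it could be, arXiv:2610.19060.
\bibitem{ZF} R. Zamir and M. Feder, IEEE Trans. Inf. Theory {\bf 38}, 428 (1992).
\bibitem{KN} E. Kushilevitz and N. Nisan, Communication Complexity, Cambridge University Press,
Cambridge, 1997.
\bibitem{KR} B. Klartag and O. Regev, in Proc. 43rd ACM Symposium on Theory of Computing, p. 31
(2011).
\bibitem{Koornwinder} T. H. Koornwinder, SIAM J. Appl. Math. {\bf 25}, 236 (1973); S. Helgason,
Groups and Geometric Analysis, Academic Press, Orlando, 1984.
\bibitem{Szego} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., American Mathematical Society,
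Providence, 1975.
\bibitem{BJOP} S. Bandyopadhyay, R. Jain, J. Oppenheim, and C. Perry, Phys. Rev. A {\bf 89},
022336 (2014).
\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis, Theory Probab. Appl. {\bf 16}, 264 (1971).
\bibitem{SK} S. Schl\"osser and M. Kleinmann, Bounding the classical cost of simulating quantum
behaviors in the prepare-and-measure scenario, arXiv:2603.01255.
\bibitem{BG} J. Barrett and N. Gisin, Phys. Rev. Lett. {\bf 106}, 100406 (2011).
\bibitem{HallB} M. J. W. Hall and C. Branciard, Measurement-dependence cost for Bell
nonlocality: causal vs retrocausal models, arXiv:2007.11903.
\end{thebibliography}

\end{document}
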